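# Generic eigenvalue crossings are conical: a proof by one application of Sard's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drouot proved that the three-parameter families of Hermitian matrices whose degeneracies are all conical form an open dense set. He proved the same for homotopies between two-dimensional insulators. We give a short, self-contained proof of both statements. We apply Sard's theorem once, to the map $(x,U,D)\mapsto UDU^*-H(x)$. At a degeneracy with $m$ pairs of equal eigenvalues, this produces a linear surjection $\mathbb R^3\to\mathbb R\times\mathbb C^m$. Hence $m=1$ and the surjection is bijective, which makes the crossing conical. No stratification, codimension formula, transversality theorem or patching is needed.

## 1. The theorem

Fix $N\ge2$. Let $\mathcal E$ be the real vector space of Hermitian $N\times N$ matrices, with the Euclidean norm $|A|=(\frac12\operatorname{tr}A^2)^{1/2}$. The ordered eigenvalues $\lambda_1\le\dots\le\lambda_N$ are continuous functions on $\mathcal E$. Put $\lambda_0=-\infty$ and $\lambda_{N+1}=+\infty$. Manifolds are smooth and second countable, and have no boundary unless stated otherwise.

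Let $X$ be a 3-manifold, $H\in C^\infty(X,\mathcal E)$ and $1\le n\le N-1$. A point $x_0$ is an **$n$-crossing** if $\lambda_n(H(x_0))=\lambda_{n+1}(H(x_0))$. Call this eigenvalue $\lambda$. The crossing is **conical** if $\lambda$ has multiplicity exactly two and one of the following conditions holds. They come from Definitions 1 and 2 of [D], and Lemma 1 below shows that they are equivalent.

**(C1)** In a chart centred at $x_0$, there are $a\in\mathbb R^3$ and an invertible real $3\times3$ matrix $S$ such that
$$
\begin{aligned}
\lambda_n(H(x))&=\lambda+a\cdot x-\|Sx\|+o(\|x\|),\\
\lambda_{n+1}(H(x))&=\lambda+a\cdot x+\|Sx\|+o(\|x\|).
\end{aligned}
$$

**(C2)** Near $x_0$ we have $\lambda_n\circ H=\ell-\sqrt q$ and $\lambda_{n+1}\circ H=\ell+\sqrt q$. Here $\ell$ and $q\ge0$ are smooth, $q(x_0)=0$, and the Hessian of $q$ at $x_0$ is nondegenerate.

Call $H$ a **conical family** if every $H(x)$ has at least $N-1$ distinct eigenvalues and every crossing is conical. Thus, at each degeneracy, one eigenvalue is double and all the others are simple.

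**Theorem A** ([D, Theorem 3, §1.4]). *If $X$ is a compact 3-manifold, the conical families form an open dense subset of $C^\infty(X,\mathcal E)$.*

**Theorem B** ([D, Theorem 1]). *Fix $n$. Let $H_0,H_1\in C^\infty(\mathbb T^2,\mathcal E)$ both satisfy $\lambda_n<\lambda_{n+1}$ everywhere, and let*
$$
\mathcal L=\{H\in C^\infty([0,1]\times\mathbb T^2,\mathcal E):\ H(0,\cdot)=H_0,\ H(1,\cdot)=H_1\}.
$$
*The maps in $\mathcal L$ whose $n$-crossings are all conical form an open dense subset of $\mathcal L$.*

Both density statements will follow from a sharper one.

**Proposition C.** *Let $X$ be any 3-manifold and $H\in C^\infty(X,\mathcal E)$. For Lebesgue-almost every constant matrix $B\in\mathcal E$, the family $H+B$ is conical.*

## 2. Earlier proofs, and what is new

Von Neumann and Wigner [NW] found that Hermitian matrices with a repeated eigenvalue have codimension three. There are two established routes to conicality.

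**Drouot's proof** [D, §§2–4] detects cones with the discriminant. It removes higher degeneracies by a Hausdorff dimension estimate, proved with rank strata and Schur complements. It then treats $N=2$ by Sard's theorem, reduces locally to $2\times2$ blocks, and patches the local perturbations by induction over a finite cover. For Theorem B it adds a second openness argument and Seeley's extension operator.

**The transversality proof** is the shortest earlier route I know. It has three steps.

1. Show that the matrices with eigenvalue multiplicities $(k_1,\dots,k_r)$ form a submanifold of codimension $\sum(k_i^2-1)$. See [NW], [A] and [AG, §7].
2. Identify the tangent spaces of the codimension-three strata, and show that transversality to these strata means conicality.
3. Apply Thom's transversality theorem to the strata. They are not closed, so openness needs the stratified version or a separate argument.

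Pintér, Frank, Varjas and Pályi [PFVP, Theorem 3.4.5 and Corollary 3.4.8] develop this approach for twofold degeneracies, using a Schrieffer–Wolff chart. Berkolaiko and Zelenko [BZ] use the stratified transversality theorem for self-adjoint families. Related genericity results appear in quantum control [BGRS, CM].

**What is new** is the proof of density in §3.2. It covers the whole singular set of degenerate matrices by one smooth, non-injective parametrization. A single surjectivity statement then does two jobs that the earlier proofs do separately:

- The resulting inequality $1+2m\le3$ excludes all higher degeneracies.
- Its equality case makes every remaining degeneracy conical.

We never show that a set of matrices with prescribed multiplicities is a manifold, and we never estimate its dimension. I have not found this argument in the literature.

The individual ingredients are classical. The representation $UDU^*$ underlies the count in [NW]. Translating by a regular value is the standard device behind parametric transversality [GP, Chapter 2], and Drouot uses it for $N=2$. Lemma 1 is first-order degenerate perturbation theory; compare [K, Chapter II] and [BP, §3]. We prove it in full.

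Beyond linear algebra, calculus and compactness, we use only the following result.

**Sard's theorem** [S]. *Let $f:M\to\mathbb R^k$ be a $C^r$ map on a manifold $M$, where $r\ge1$ and $r>\dim M-k$. Then almost every $y\in\mathbb R^k$ is a regular value: $df_p$ is onto whenever $f(p)=y$.*

## 3. The proof

### 3.1. A first-order test for cones

Fix $n$, and consider the open set
$$
\mathcal O_n=\{A\in\mathcal E:\ \lambda_{n-1}(A)<\lambda_n(A),\ \ \lambda_{n+1}(A)<\lambda_{n+2}(A)\}.
$$
An $n$-crossing $x_0$ has multiplicity two exactly when $H(x_0)\in\mathcal O_n$.

For $A\in\mathcal O_n$, let $P(A)$ be the rank-two spectral projection for $\lambda_n(A)$ and $\lambda_{n+1}(A)$. It is smooth in $A$, since locally it equals $\frac1{2\pi i}\oint(z-A)^{-1}dz$ over a fixed contour. Define smooth maps $\mu:\mathcal O_n\to\mathbb R$ and $T:\mathcal O_n\to\mathcal E$ by
$$
\mu(A)=\tfrac12\operatorname{tr}\big(AP(A)\big),\qquad T(A)=\big(A-\mu(A)\big)P(A).
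$$
The matrix $T(A)$ has eigenvalues $\pm\frac12(\lambda_{n+1}(A)-\lambda_n(A))$ on the range of $P(A)$, and vanishes on its orthogonal complement. Therefore
$$
\lambda_n=\mu-|T|,\qquad \lambda_{n+1}=\mu+|T|\qquad\text{on }\mathcal O_n. \tag{1}
$$

**Lemma 1.** *Let $x_0$ be an $n$-crossing of $H$ with $A=H(x_0)\in\mathcal O_n$. Put $P_0=P(A)$ and $L=d(T\circ H)_{x_0}$.*

*(a) Each of (C1) and (C2) is equivalent to the injectivity of $L$.*

*(b) If $Lv=0$, then $P_0\,dH_{x_0}(v)\,P_0$ is a multiple of $P_0$.*

*Proof.* (a) By (1), the identities in (C2) hold for exactly one pair of functions, namely the smooth functions $\ell=\mu\circ H$ and $q=|T\circ H|^2$. Since $T(A)=0$, Taylor's formula in a chart centred at $x_0$ gives
$$
\sqrt{q(x)}=|Lx|+o(\|x\|),\qquad q(x)=|Lx|^2+o(\|x\|^2).
$$
By the second formula, (C2) holds exactly when $L$ is injective. By the first formula and homogeneity, the expansions in (C1) hold exactly when $a=\nabla\ell(0)$ and $\|Sx\|=|Lx|$ for all $x$. An invertible $S$ with this property exists exactly when the quadratic form $|Lx|^2$ is positive definite, that is, when $L$ is injective.

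(b) Put $Y=dH_{x_0}(v)$. The product rule gives
$$
0=Lv=\big(Y-d\mu_A(Y)\big)P_0+\big(A-\mu(A)\big)\,dP_A(Y).
$$
Multiply on the left by $P_0$. Since $P_0(A-\mu(A))=0$, we obtain $P_0YP_0=d\mu_A(Y)P_0$. ∎

### 3.2. Proof of Proposition C

Let $\Delta$ be the vector space of real diagonal matrices $D=\operatorname{diag}(d_1,\dots,d_N)$ with $d_1=d_2$. The entries are not ordered, and further coincidences among them are allowed. Define the smooth map
$$
\Phi:X\times \mathrm U(N)\times\Delta\to\mathcal E,\qquad \Phi(x,U,D)=UDU^*-H(x).
$$
By Sard's theorem, it suffices to show that $H+B$ is conical whenever $B$ is a regular value of $\Phi$.

Fix such a $B$, and suppose that $H(x)+B$ has a repeated eigenvalue. Diagonalize it, listing two equal eigenvalues first:
$$
H(x)+B=UDU^*,\qquad D\in\Delta.
$$
Then $\Phi(x,U,D)=B$, so $d\Phi$ is onto at this point. Every tangent vector to $\mathrm U(N)$ at $U$ has the form $iUK$ with $K\in\mathcal E$. Conjugating $d\Phi$ by $U^*$, we find that
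$$
(v,K,D')\longmapsto i[K,D]+D'-U^*dH_x(v)U \tag{2}
$$
maps $T_xX\times\mathcal E\times\Delta$ onto $\mathcal E$.

Let $J=\{(j,k):j<k,\ d_j=d_k\}$ and $m=\#J$. Note that $(1,2)\in J$. Define a real-linear map
$$
\pi:\mathcal E\to\mathbb R\times\mathbb C^m,\qquad \pi(Y)=\big(Y_{11}-Y_{22},\ (Y_{jk})_{(j,k)\in J}\big).
$$
It is onto, because the real diagonal entries and the complex entries above the diagonal can be chosen freely. It kills every $D'\in\Delta$. It also kills $i[K,D]$, because
$$
[K,D]_{jk}=(d_k-d_j)K_{jk}
$$
vanishes on the diagonal and on $J$. Applying $\pi$ to (2), we conclude that
$$
T_xX\to\mathbb R\times\mathbb C^m,\qquad v\longmapsto\pi\big(U^*dH_x(v)U\big) \tag{3}
$$
is onto. Hence $1+2m\le3$. It follows that **$J=\{(1,2)\}$ and (3) is bijective.**

The first conclusion says that $H(x)+B$ has one double eigenvalue and that all its other eigenvalues are simple. The double eigenspace is spanned by the first two columns of $U$.

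Now apply Lemma 1 at $x$ to $H+B$, whose differential is $dH_x$. If $Lv=0$, part (b) says that the upper left $2\times2$ block of $U^*dH_x(v)U$ is scalar. Thus (3) sends $v$ to zero, and so $v=0$. By part (a), the crossing is conical. ∎

### 3.3. Proof of Theorems A and B

**Openness.** Let $X$ be the manifold of Theorem A or $[0,1]\times\mathbb T^2$. For fixed $n$, consider the following condition on a pair $(x,H)$:
$$
\lambda_n(H(x))<\lambda_{n+1}(H(x)),\quad\text{or}\quad
\big[\,H(x)\in\mathcal O_n\text{ and }dT_{H(x)}\circ dH_x\text{ is injective}\,\big]. \tag{4}
$$
Both alternatives are open in $X\times C^\infty(X,\mathcal E)$, because $H(x)$ and $dH_x$ depend continuously on $(x,H)$. This is true even for the $C^1$ topology on $H$. Since $X$ is compact, the tube lemma shows that the maps $H$ satisfying (4) at every $x$ form an open set.

By Lemma 1(a), condition (4) holds everywhere exactly when all $n$-crossings are conical. (A map in $\mathcal L$ has no $n$-crossings on the boundary.) This proves openness in Theorem B.

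For Theorem A, impose (4) for every $n$, together with the condition that $H(x)$ have at least $N-1$ distinct eigenvalues. These are finitely many open conditions on $(x,H)$, so the same argument applies.

**Density in Theorem A.** By Proposition C there are matrices $B_k\to0$ such that each $H+B_k$ is conical. These families converge to $H$ in $C^\infty$.

**Density in Theorem B.** Let $H\in\mathcal L$. By compactness, there is $\delta\in(0,\frac12)$ such that $H$ has no $n$-crossing on
$$
C=\big([0,\delta]\cup[1-\delta,1]\big)\times\mathbb T^2.
$$
Choose a smooth function $\chi$ on $[0,1]$ with $\chi(0)=\chi(1)=0$ and $\chi=1$ on $[\delta,1-\delta]$. Put
$$
H_B(s,\xi)=H(s,\xi)+\chi(s)B.
$$
Then $H_B\in\mathcal L$, and $H_B\to H$ in $C^\infty$ as $B\to0$.

For all small $B$, the map $H_B$ has no $n$-crossing on the compact set $C$. On the complement $(\delta,1-\delta)\times\mathbb T^2$ it equals $H+B$, which is conical there for almost every $B$ by Proposition C. So there are arbitrarily small $B$ for which all $n$-crossings of $H_B$ are conical. ∎

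## 4. Complements

These remarks are not needed for the proof above.

**1. The equal-dimensional case of Sard's theorem suffices.** The group $\Gamma=\mathrm U(2)\times \mathrm U(1)^{N-2}$ commutes with every $D\in\Delta$. So $\Phi$ descends, with the same regular values, to $X\times(\mathrm U(N)/\Gamma)\times\Delta$. This manifold has dimension
$$
3+(N^2-N-2)+(N-1)=N^2=\dim\mathcal E.
$$
In equal dimensions, Sard's theorem is an elementary volume estimate and holds for $C^1$ maps. Apart from the assertions about (C2), §3 uses only one derivative of $H$. Hence Theorems A and B and Proposition C hold in $C^r$ for every $r\ge1$, with (C1) as the definition of a cone. The discriminant method of [D] uses two derivatives.

**2. Finite-range Hamiltonians.** The perturbation in Proposition C is constant. Theorem A therefore holds within every linear subspace of $C^\infty(X,\mathcal E)$ that contains the constants. An example is the space of trigonometric polynomials of bounded degree on $\mathbb T^3$. Thus almost every periodic on-site perturbation of a finite-range, $\mathbb Z^3$-invariant Hamiltonian on $\ell^2(\mathbb Z^3,\mathbb C^N)$ has only conical Bloch degeneracies.

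**3. Manifolds with boundary.** On a manifold of dimension at most two, the surjection (3) would give $1+2m\le2$, which is impossible. So almost every $H+B$ has no degeneracy at all; this is the non-crossing rule of [NW]. Applying this to $\partial X$, and Proposition C to the interior, gives density in Theorem A for compact 3-manifolds with boundary. The openness proof is unchanged.
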